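\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\In}{\subseteq}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wh}{\widehat}

\title{The honeymoon Oberwolfach problem for large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The honeymoon Oberwolfach problem asks to seat $n$ couples at given round tables for $2n-2$ meals so that everybody is always beside their spouse and is beside every other guest exactly once. Lepine and \v{S}ajna conjectured that this is possible whenever all table sizes are even and at least four. We prove their conjecture for all large $n$. Equivalently, every large complete graph of even order has a semi-uniform $1$-factorisation of every type.
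\end{abstract}
\maketitle

\section{Introduction}

Any two factors in a $1$-factorisation of $K_{2n}$ form a union of even cycles, and it is an old question how far the lengths of these cycles can be prescribed. Asking for the same lengths for all pairs of factors is very restrictive. For instance, all the cycles can have length four only if $n$ is a power of two (see~\cite{Cam}). At the other extreme lies Kotzig's conjecture that every pair can form a Hamilton cycle, which is open, although Cheng and Sgueglia~\cite{CS} recently proved an asymptotic version.

A weaker requirement is that one distinguished factor forms the same $2$-regular graph, up to isomorphism, with each of the others. Such a $1$-factorisation is called \emph{semi-uniform}, and the list of cycle lengths is its \emph{type}. Lepine and \v{S}ajna~\cite{LS} regarded the distinguished factor as a set of couples and posed the following problem in 2019.

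\begin{problem}[Honeymoon Oberwolfach problem]\label{prob}
Let $m_1,\dots,m_t\ge 2$ be integers with sum $n$. Can $n$ couples be seated for $2n-2$ meals at round tables of sizes $2m_1,\dots,2m_t$, so that every guest sits beside their spouse at every meal and beside every other guest exactly once?
\end{problem}

A solution is the same thing as a semi-uniform $1$-factorisation of $K_{2n}$ of type $(2m_1,\dots,2m_t)$. Lepine and \v{S}ajna conjectured that one always exists. We confirm this apart from finitely many possible exceptions.

\begin{theorem}\label{thm:hop}
There is an $n_0\in\mathbb N$ such that Problem~\ref{prob} has a solution for all integers $m_1,\dots,m_t\ge2$ with $m_1+\dots+m_t\ge n_0$.
\end{theorem}

Our proof does not supply an explicit value of $n_0$.

The conjecture was proved in~\cite{LS} when all the $m_i$ are equal, when all the $m_i$ are divisible by four, when $n$ is odd and $t=2$, and when $n\le9$. Jerade and \v{S}ajna~\cite{JS} extended the last case to $n\le20$ by computer, and further solutions were found by Rinaldi~\cite{Rin}. Akbari~\cite{Ak1,Ak2} has studied a variant in which tables for two are allowed.

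Problem~\ref{prob} is named after Ringel's Oberwolfach problem, which asks for a decomposition of $K_n$, with $n$ odd, into copies of a given $2$-regular graph. That problem was solved for large $n$ by Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO}, and Keevash and Staden~\cite{KS} extended the solution to dense quasirandom graphs and digraphs. Both proofs rest on Keevash's work on designs~\cite{Kee}. It was shown in~\cite{LS} that a solution of Ringel's problem with cycle lengths $m_1,\dots,m_t$ gives a solution of Problem~\ref{prob}. Hence Theorem~\ref{thm:hop} was known if $n$ is odd and no table has size four. Our task is to remove these two restrictions.

We prove a more general statement, in which some pairs of couples may be kept apart and the table sizes may vary between meals. For a graph $G$ on a set $V$ of couples, let $\wh G$ be the graph on $V\times\{1,-1\}$ in which $(u,x)$ and $(v,y)$ are adjacent whenever $uv\in E(G)$. A \emph{seating} is a perfect matching on $V\times\{1,-1\}$ which matches no two spouses. It records whom each guest has on their other side. Forgetting second coordinates turns a seating into a loopless $2$-regular multigraph on $V$, its \emph{projection}. We call such a multigraph a \emph{plan}. A cycle of length $m$ in the plan is a table of size $2m$, so tables of size four appear as double edges, which we call \emph{$2$-cycles}. An \emph{$F$-seating} is a seating whose projection is isomorphic to the plan $F$.

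\begin{theorem}\label{thm:main}
For every $\alpha>0$ there are $\xi>0$ and $n_0\in\mathbb N$ with the following property. Let $G$ be an $r$-regular graph on $n\ge n_0$ vertices, where $r\ge(1-\xi)n$. Let $F_1,\dots,F_\ell$ be plans on $n$ vertices, and let $q_1,\dots,q_\ell\in\mathbb N$ satisfy
\begin{itemize}
\item $q_1+\dots+q_\ell=2r$;
\item $q_1\ge\alpha n$;
\item $8\mid q_i$ for all $i\ge2$.
\end{itemize}
Then $\wh G$ has a decomposition consisting of $q_i$ $F_i$-seatings for each $i\in[\ell]$.
\end{theorem}

Theorem~\ref{thm:hop} is the case $G=K_n$ and $\ell=1$. The third condition cannot simply be dropped, as we explain in Section~\ref{sec:end}.

Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:prelim} states the results from the literature that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:end} discusses what remains open.

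\section{Proof sketch}\label{sec:sketch}

Fix a plan $F$, and call a graph $H$ on the same number of vertices \emph{$F$-good} if $\wh H$ decomposes into $F$-seatings. An edge-disjoint union of $F$-good graphs on a common vertex set is $F$-good, and we wish to show that $K_n$ is $F$-good.

We begin by constructing $F$-good regular graphs of bounded degree, which we call frames. If the number of $2$-cycles in $F$ is not one, a suitable $2$-regular graph will do. If $F$ has exactly one $2$-cycle, we use a $4$-regular graph. Two difficulties remain.

The first is that the degree of a frame need not divide $n-1$. In particular, if $n$ is even then we need an $F$-good graph of odd degree. We can build a cubic graph $P$ by hand which is good for a different plan $F'$, consisting mostly of $2$-cycles. We then add a small linear number of $F$-frames to $P$. They are chosen so that certain parts of their seatings together form quasirandom digraphs. The theorem of Keevash and Staden decomposes each of these digraphs again after we have added a wrong part of an $F'$-seating to it. In this way every $F'$-seating is turned into an $F$-seating.

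The second difficulty is to decompose the rest of $K_n$ into frames, which may be $4$-regular. As in~\cite{GJKKO}, we reserve an absorbing graph and decompose almost all other edges by a theorem of Condon, Kim, K\"uhn and Osthus. Our absorbing graph consists of frames from which a large piece has been removed, together with a bounded number of random digraphs which will supply the missing pieces. Every uncovered edge can be put into one of these digraphs. After exchanging a few edges between them, all of them are regular and can be decomposed into the missing pieces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are simple. Digraphs have no loops or repeated arcs, but may contain both $uv$ and $vu$. A digraph is \emph{$r$-regular} if all indegrees and outdegrees equal $r$. When we combine digraphs with graphs, we ignore directions. We write $|H|$ for the number of vertices of $H$, and $G-H$ for the result of deleting the edges of $H$ from $G$. Throughout, $V$ is a set of $n$ vertices. For a plan $F$, we let $F^\circ$ be the union of its cycles of length at least three.

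For a digraph $D$ on a subset of $V$ and a function $\sigma\colon V\to\{1,-1\}$, let
\[
M(D,\sigma):=\big\{\{(u,\sigma(u)),(v,-\sigma(v))\}: uv\text{ is an arc of }D\big\}.
\]
Distinct arcs, including opposite ones, give distinct edges. If $D$ is a $1$-regular digraph on $V$, then $M(D,\sigma)$ is a seating with projection $D$. Conversely, let $D$ be obtained by directing each cycle in the projection of a seating. Then the seating equals $M(D,\sigma)$, where $(v,\sigma(v))$ is the member of the couple $v$ who is used by the arc leaving $v$.

We write $a=b\pm c$ if $|a-b|\le c$. A hierarchy such as $1/n\ll a\ll b$ is read from right to left, each constant being sufficiently small in terms of those to its right. No constant will depend on the plans.

\subsection{Probabilistic tools}

We only need the following form of the Chernoff bound.

\begin{lemma}[see~\cite{JLR}]\label{lem:chernoff}
If $X$ is a sum of at most $n$ independent Bernoulli random variables, then $\mathbb P[|X-\mathbb EX|\ge n^{2/3}]\le2\exp(-2n^{1/3})$.
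\end{lemma}

\subsection{Embedding and packing results}

The next lemma is proved by the exchange argument of Sauer and Spencer~\cite{SS}.

\begin{lemma}\label{lem:pack}
Let $H$ and $X$ be graphs on $V$, and let $S\In V$. Suppose that $V\sm S$ is partitioned into parts of size at least $2\Delta(H)\Delta(X)+2$. Then there is a permutation $\phi$ of $V$, fixing $S$ pointwise and each part setwise, such that every common edge of $\phi(H)$ and $X$ lies inside $S$.
\end{lemma}

\begin{proof}
Among the permutations which fix $S$ pointwise and each part setwise, choose $\phi$ so that $H':=\phi(H)$ has as few edges in $X$ as possible. Suppose that $uv$ is a common edge with $u\notin S$. Call $w$ \emph{bad} if $w=v$, or if there is a vertex $z$ such that one of $uz,zw$ lies in $H'$ and the other in $X$. At most $2\Delta(H)\Delta(X)+1$ vertices are bad, and $u$ is one of them. Take a vertex $w$ in the part of $u$ which is not bad, and exchange $u$ and $w$ in $H'$. Afterwards no common edge meets $\{u,w\}$, except for $uw$ if it was common before. So there are fewer common edges, a contradiction.
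\end{proof}

An $n$-vertex graph is \emph{$\xi$-separable} if one can delete at most $\xi n$ vertices so that all remaining components have at most $\xi n$ vertices. We use the following theorem of Condon, Kim, K\"uhn and Osthus in the form stated in~\cite[Theorem~3.5]{GJKKO}.

\begin{theorem}[\cite{CKKO}]\label{thm:CKKO}
Let $\Delta\ge2$, $1/n\ll\xi\ll\nu,1/\Delta$ and $1-\frac1{200\Delta}\le d\le1$. Let $G$ be an $n$-vertex graph with all degrees $(d\pm\xi)n$. Let $\cH$ be a collection of $\xi$-separable $n$-vertex graphs of maximum degree at most $\Delta$, with at most $(1-\nu)e(G)$ edges in total. Then $G$ contains edge-disjoint copies of the members of $\cH$.
\end{theorem}

\subsection{Decompositions of typical digraphs}

An $N$-vertex digraph is \emph{$(\eps,h,p)$-typical} if, for all disjoint vertex sets $T^+,T^-$ with $1\le|T^+|+|T^-|\le h$,
\begin{equation}\label{eq:typ}
\Big|\bigcap_{v\in T^+}N^+(v)\cap\bigcap_{v\in T^-}N^-(v)\Big|=(1\pm\eps)p^{|T^+|+|T^-|}N.
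\end{equation}
The following is a special case of the main theorem of Keevash and Staden.

\begin{theorem}[{\cite[Theorem~1.2]{KS}}]\label{thm:KS}
Let $1/N\ll\eps\ll1/h\ll p$. Let $Q$ be a vertex-disjoint union of directed cycles of length at least three, with $N$ vertices in total. Then every regular $(\eps,h,p)$-typical digraph on $N$ vertices decomposes into copies of $Q$.
\end{theorem}

Since a plan may consist mostly of a single cycle, we need a version for paths as well.

\begin{defin}[Pieces and sites]
A \emph{piece} is a digraph $Q$ which is either a vertex-disjoint union of directed cycles of length at least three, or a directed path. A \emph{site} for $Q$ is a set $U\In V$ of size $|Q|$, together with two distinct vertices $a,b\in U$ if $Q$ is a path. In that case let
\[
U^+:=U\sm\{b\},\qquad U^-:=U\sm\{a\},
\]
and otherwise let $U^+:=U^-:=U$. The \emph{interior} of the site is $U^+\cap U^-$. A \emph{copy of $Q$ at $U$} is a copy with vertex set $U$ which, if $Q$ is a path, runs from $a$ to $b$.
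\end{defin}

Two copies of $Q$ at $U$ differ by a permutation of the interior. So if a graph or plan contains one of them, and has no other edges at the interior, then replacing it by the other does not change the isomorphism type.

An arc $uv$ is \emph{allowed} at $U$ if $u\in U^+$, $v\in U^-$ and, in the case of a path, $(u,v)\ne(a,b)$. Let $D$ be a digraph of allowed arcs. It is \emph{$r$-regular at $U$} if all vertices of $U^+$ have outdegree $r$ and all vertices of $U^-$ have indegree $r$. It is \emph{$(\eps,h,p)$-typical at $U$} if~\eqref{eq:typ} holds with $N=|U|$ whenever, in addition, $T^+\In U^+$ and $T^-\In U^-$.

\begin{cor}\label{cor:KS}
Let $1/n\ll\eps\ll1/h\ll p$, and let $U$ be a site for a piece $Q$ with $|Q|\ge n/100$. If $D$ is $r$-regular and $(\eps,h,p)$-typical at $U$, then $D$ decomposes into $r$ copies of $Q$ at $U$.
\end{cor}

\begin{proof}
If $Q$ is not a path, this is Theorem~\ref{thm:KS}. Otherwise identify $a$ and $b$. This creates no loops or repeated arcs, and gives an $r$-regular $(2\eps,h,p)$-typical digraph. By Theorem~\ref{thm:KS} it decomposes into directed Hamilton cycles, which correspond to spanning paths from $a$ to $b$ in $D$.
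\end{proof}

This identification is a very simple instance of the rewiring used in~\cite{GJKKO} and~\cite{KS}.

\section{Main proof}\label{sec:main}

We assume throughout this section that $n$ is sufficiently large.

\subsection{Frames}

Every edge $uv$ of a graph $H$ corresponds to a copy of $K_{2,2}$ in $\wh H$. This splits into two perfect matchings, each of which projects to a $2$-cycle. We call them the two \emph{halves} of $uv$. For longer cycles we have the following fact, which underlies the reduction to Ringel's problem in~\cite{LS}.

\begin{prop}\label{prop:four}
If $B$ is a $2$-regular graph, then $\wh B$ decomposes into four seatings with projection $B$.
\end{prop}

\begin{proof}
Direct the cycles of $B$ and colour its vertices properly with three colours. For $x,y\in\{1,-1\}$, let $\sigma_{x,y}$ take the values $x$, $y$ and $xy$ on the three colour classes. If $u$ and $v$ are adjacent, then $(\sigma_{x,y}(u),\sigma_{x,y}(v))$ takes each of its four possible values once. Hence the four seatings $M(B,\sigma_{x,y})$ decompose $\wh B$.
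\end{proof}

\begin{defin}[Cores and frames]
Let $F$ be a plan on $n$ vertices with exactly $d$ $2$-cycles. An \emph{$F$-core} is an $n$-vertex graph $C\supseteq F^\circ$, with a set $S$ of special vertices, of one of the following kinds.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $d\ne1$. Add a disjoint cycle of length $2d$ to $F^\circ$ (or nothing, if $d=0$), and let $S:=\emptyset$.
\item\label{C2} $d=1$. Extend a triangle of $F^\circ$ to a $K_5$ using two new vertices, and let $S$ be the vertex set of this $K_5$.
\item\label{C3} $d=1$. Choose vertex-disjoint paths $u_1uu_2$ and $v_1vv_2$ in $F^\circ$ whose six vertices span no further edges. Add new vertices $u',v'$, the paths $u_1u'u_2$ and $v_1v'v_2$, and the $4$-cycle $uvu'v'$. Let $S$ consist of these eight vertices.
\end{enumerate}
In case~\ref{C1}, an \emph{$F$-frame} is just a copy of $C$. In the other cases it is a graph $C\cup\phi(C)$, where $\phi$ is a permutation of $V(C)$ which fixes $S$ pointwise and for which all common edges of $C$ and $\phi(C)$ lie inside $S$. We set $\Delta_F:=2$ if $d\ne1$, and $\Delta_F:=4$ if $d=1$.
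\end{defin}

Every plan has a core, since the paths in~\ref{C3} exist if $F^\circ$ is large and has no triangle. A core has maximum degree at most four, and its vertices outside $S$ have degree two.

\begin{lemma}\label{lem:frame}
Every $F$-frame $H$ is $\Delta_F$-regular and $F$-good. The decomposition of $\wh H$ can be chosen so that the projection of one of its seatings contains all edges of $F^\circ\In C$ which avoid $S$.
\end{lemma}

\begin{proof}
The degrees can be read off from the definition.

In case~\ref{C1}, the cycle of length $2d$, if present, is the union of two perfect matchings. Taking halves of their edges gives four seatings of its vertices which consist of $2$-cycles. Combine them with the four seatings of $F^\circ$ from Proposition~\ref{prop:four}.

In case~\ref{C2}, we use the classical $1$-factorisation of the complete graph on $\mathbb F_3^2\cup\{\infty\}$ whose factor indexed by $x\in\mathbb F_3^2$ matches $x$ with $\infty$, and $x+y$ with $x-y$ for $y\ne0$. The factors indexed by $x$ and $x'$ form a $4$-cycle on $\infty$ and the line through $x,x'$, and a $6$-cycle on the other points. Regarding one factor as the set of couples, we see that $\wh{K_5}$ decomposes into eight seatings, each projecting to a $2$-cycle and a triangle. The rest of $H$ is the union of two edge-disjoint copies of $F^\circ$ minus a triangle. Proposition~\ref{prop:four} gives eight seatings there, which we combine with those of $K_5$.

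In case~\ref{C3}, let $M_1,\dots,M_4$ be the seatings of $F^\circ\In C$ given by Proposition~\ref{prop:four}. We let permutations of the couples act on the first coordinate. Then $M_j$ and $\phi(M_j)$ have the same edges at the couples $u$ and $v$. Let $\tau_1,\dots,\tau_4$ be the elements of the group generated by the transpositions $(u\,u')$ and $(v\,v')$, and put $\tau_j':=(u\,u')(v\,v')\tau_j$. Consider the eight matchings
\[
\tau_j(M_j)\quad\text{and}\quad\tau_j'(\phi(M_j)),\qquad j\in[4].
\]
An edge of $M_j$ at $u$ appears at $u$ in one of the two matchings with index $j$, and at $u'$ in the other. The same holds for $v$ and $v'$, and no other edge is moved by $\tau_j$ or $\tau_j'$. Hence the eight matchings partition the edges of $\wh H$ which do not lie over the $4$-cycle $uvu'v'$. Each of them projects to a copy of $F^\circ$, and misses one of $u,u'$ and one of $v,v'$. Each edge of the $4$-cycle is the missed pair for exactly two of the matchings. Adding its two halves to these completes the decomposition.

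In all three cases the last assertion is clear from the construction.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $1/n\ll\xi$. Every plan $F$ on $n$ vertices has a $\xi$-separable frame.
\end{lemma}

\begin{proof}
Take a core $C$. The graph $C\sm S$ consists of paths and cycles, so its vertices can be ordered so that adjacent vertices are at most two positions apart. If $\Delta_F=4$, cut this order into intervals of between $34$ and $67$ vertices, and obtain $\phi$ from Lemma~\ref{lem:pack} with $H=X=C$. In all cases we get a frame in which adjacent vertices outside $S$ are at most $140$ positions apart. Delete $S$, and delete $140$ consecutive vertices after every $\lceil\sqrt n\rceil$-th position. This removes $O(\sqrt n)$ vertices and leaves components of size $O(\sqrt n)$.
\end{proof}

A \emph{piece of a core $C$} is a piece obtained by directing an induced subgraph of $C\sm S$. The next lemma lets us put most of a frame in place and decide on the piece later.

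\begin{lemma}\label{lem:compl}
Let $Q$ be a piece of an $F$-core $C$ with $n/100\le|Q|\le0.99n$, and let $U$ be a site for $Q$. Let $X$ be a graph on $V$ with $\Delta(X)\le n/10^4$. Then there is a graph $J$ on $V$ with $\Delta(J)\le4$, edge-disjoint from $X$, such that the following hold for every copy $Q^*$ of $Q$ at $U$ which is edge-disjoint from $J$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{compl:frame} $H:=J\cup Q^*$ is an $F$-frame.
\item\label{compl:sign} If $Q$ lies in $F^\circ$, then for every $\sigma\colon V\to\{1,-1\}$ there is a decomposition of $\wh H$ into $F$-seatings, one of which contains $M(Q^*,\sigma)$.
\end{enumerate}
\end{lemma}

We call $J$ a \emph{completion} at $U$.

\begin{proof}
Place $C$ on $V$ so that $Q$ becomes a copy at $U$. Apply Lemma~\ref{lem:pack} with $U$ fixed and with the single part $V\sm U$. As $Q$ is induced, we may then assume that $C-Q$ is edge-disjoint from $X$. If $\Delta_F=2$, let $J:=C-Q$. Otherwise apply Lemma~\ref{lem:pack} to the graphs $C$ and $X\cup C$, with $S$ fixed and with the single part $V\sm S$, and let $J:=(C-Q)\cup\phi(C)$.

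The graph $(C-Q)\cup Q^*$ is the image of $C$ under a permutation of the interior of $U$. This permutation fixes $S$ pointwise, which proves~\ref{compl:frame}.

For~\ref{compl:sign}, Lemma~\ref{lem:frame} gives a decomposition of $\wh H$ in which the projection of one seating contains $Q^*$. This seating contains $M(Q^*,\sigma')$ for some $\sigma'$. Now exchange $(v,1)$ and $(v,-1)$ in all seatings whenever $\sigma'(v)\ne\sigma(v)$. This is an automorphism of $\wh H$ and does not change any projection.
\end{proof}

\subsection{The balancing lemma}

Let $U_1,\dots,U_k$ be sites. A \emph{system} at these sites is a sequence of digraphs $D_1,\dots,D_k$, where $D_i$ consists of arcs allowed at $U_i$, such that each pair of vertices carries at most one arc in total. The pairs which carry an arc form the \emph{underlying graph}.

A \emph{slot} is a pair $s=(i,*)$ with $i\in[k]$ and $*\in\{+,-\}$. We write $U_s:=U_i^*$, $N_s(v):=N^*_{D_i}(v)$ and $d_s(v):=|N_s(v)|$. An arc $uv$ of $D_i$ \emph{occupies} the slot $(i,+)$ at $u$ and the opposite slot $(i,-)$ at $v$. Thus the slot at one end of an edge determines both its digraph and its direction.

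For non-empty $\Lambda\In[k]$, let $K_\Lambda$ be the intersection of the interiors of the sites $U_i$ with $i\in\Lambda$. A system is \emph{$(\gamma,h,p)$-uniform} if
\[
\big|K_\Lambda\cap N_{s_1}(v_1)\cap\dots\cap N_{s_q}(v_q)\big|=p^q|K_\Lambda|\pm\gamma n
\]
for all such $\Lambda$, all $q\le h$, all slots $s_1,\dots,s_q\in\Lambda\times\{+,-\}$ and all distinct vertices $v_1,\dots,v_q$ with $v_j\in U_{s_j}$. We will use two immediate consequences of this definition.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} A system which differs from a $(\gamma,h,p)$-uniform one in at most $\gamma'n$ pairs at each vertex is $(\gamma+h\gamma',h,p)$-uniform.
\item\label{U2} If $1/n\ll\gamma\ll\eps,1/h,p$ and $|U_i|\ge n/100$, then in a $(\gamma,h,p)$-uniform system the digraph $D_i$ is $(\eps,h,p)$-typical at $U_i$.
\end{enumerate}

Given a graph $G$ on $V$ and $p\le1/(2k)$, the \emph{$p$-random system} in $G$ is obtained by treating the edges of $G$ independently as follows. For each $i$ and each direction of the edge which is allowed at $U_i$, the edge is put into $D_i$ with this direction with probability $p$. These outcomes are mutually exclusive, and with the remaining probability the edge is not used.

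\begin{prop}\label{prop:random}
Let $1/n\ll\xi\ll1/h,1/k$ and $\delta(G)\ge(1-\xi)n$. With probability $1-o(1)$, the $p$-random system in $G$ is $(\sqrt\xi,h,p)$-uniform.
\end{prop}

\begin{proof}
Fix $\Lambda$, the slots and the vertices. All but at most $h\xi n$ vertices $w\in K_\Lambda$ are adjacent in $G$ to each of $v_1,\dots,v_q$. Such a vertex lies in all the sets $N_{s_j}(v_j)$ with probability $p^q$, independently for different $w$. Now apply Lemma~\ref{lem:chernoff} and a union bound.
\end{proof}

The following lemma corrects all the degrees of a uniform system without changing the set of edges that it uses.

\begin{lemma}\label{lem:balance}
Let $1/n\ll\gamma\ll p,1/k$ and $h\ge2k$. Consider a $(\gamma,h,p)$-uniform system at sites $U_1,\dots,U_k$ for which $K:=K_{[k]}$ has size at least $n/200$. Suppose that non-negative integers $f_s(v)$ are given for all slots $s$ and all $v\in V$, such that
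\begin{enumerate}[label={\rm(\roman*)}]
\item\label{bal1} $f_s(v)=d_s(v)\pm\gamma n$, and $f_s(v)=0$ if $v\notin U_s$;
\item\label{bal2} $\sum_sf_s(v)=\sum_sd_s(v)$ for every $v\in V$;
\item\label{bal3} $\sum_vf_{(i,+)}(v)=\sum_vf_{(i,-)}(v)$ for every $i\in[k]$.
\end{enumerate}
Then there is a system at the same sites, with the same underlying graph, in which $d_s(v)=f_s(v)$ for all $s$ and $v$. It differs from the given system in at most $\sqrt\gamma n$ edges at each vertex.
\end{lemma}

\begin{proof}
We first correct the number of arcs in each digraph. Let $e_i$ be the common value in~\ref{bal3}. Then $e(D_i)=e_i\pm\gamma n^2$ by~\ref{bal1}, and $\sum_ie(D_i)=\sum_ie_i$ by~\ref{bal2}. As long as some $D_i$ has too many arcs and some $D_j$ has too few, move an arc inside $K$ from $D_i$ to $D_j$. At most $k\gamma n^2$ moves are needed. We can ensure that no vertex takes part in more than $\gamma^{2/3}n$ of them. Indeed, at most $3k\gamma^{1/3}n$ vertices reach this limit, while any other vertex of $K$ still has at least $p|K|-2\gamma^{2/3}n$ outneighbours in $K$ in the digraph $D_i$. After these moves,
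\begin{equation}\label{eq:sums}
d_s(v)=f_s(v)\pm2\gamma^{2/3}n\quad\text{and}\quad\sum_{v\in V}(d_s(v)-f_s(v))=0\quad\text{for every slot }s.
\end{equation}

By~\ref{bal2}, at each vertex $v$ the total surplus of the slots with $d_s(v)>f_s(v)$ equals the total deficit of those with $d_s(v)<f_s(v)$. Pair the units of surplus with the units of deficit. We record each pair as a \emph{request} $(v;s,s')$, which asks that an edge at $v$ be moved from slot $s$ to slot $s'$. Note that $v\in U_s\cap U_{s'}$, and that each vertex makes at most $4k\gamma^{2/3}n$ requests.

View $(v;s,s')$ as an arc from $s$ to $s'$. By~\eqref{eq:sums}, the resulting multidigraph on the slots has equal indegree and outdegree everywhere, so it decomposes into directed cycles. Choose the pairings and the decomposition so that the number of cycles is maximal. Then the requests in any one cycle are made by distinct vertices. Otherwise we could exchange the last entries of two requests made by the same vertex, which would split that cycle into two.

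We deal with the cycles in turn. Let $(v_j;s_j,s_{j+1})$, $j\in[q]$, be one of them, where $q\le2k$ and $s_{q+1}=s_1$. Choose $w\in K$ such that, for each $j$, the edge $v_jw$ has not yet been changed and occupies $s_j$ at $v_j$. We also require that $w$ has been chosen fewer than $\gamma^{3/5}n$ times before. Now reassign each edge $v_jw$ so that it occupies $s_{j+1}$ at $v_j$. The new arcs are allowed, and the $q$ requests are met. The slots occupied at $w$ are merely permuted, so no degree of $w$ changes.

At every stage, the number of changed edges at any vertex is at most
\[
\gamma^{2/3}n+4k\gamma^{2/3}n+2k\lceil\gamma^{3/5}n\rceil\le\sqrt\gamma n.
\]
Hence, by the uniformity of the original system, there are always at least
\[
p^{2k}|K|-\gamma n-2k\sqrt\gamma n-4k\gamma^{1/15}n>0
\]
choices for $w$.
\end{proof}

\begin{cor}\label{cor:regular}
Let $1/n\ll\xi\ll\eps\ll1/h\ll p\ll1/k$ and $\delta(G)\ge(1-\xi)n$. Let $U_1,\dots,U_k$ be sites of size at least $n/100$. Then there is a system $A_1,\dots,A_k$ with underlying graph in $G$ such that each $A_i$ is $\lfloor p|U_i|\rfloor$-regular and $(\eps,h,p)$-typical at $U_i$.
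\end{cor}

\begin{proof}
List each site twice, and take a $(\sqrt\xi,h,p)$-uniform system in $G$ from Proposition~\ref{prop:random}. For each $i$, apply Lemma~\ref{lem:balance} with $\gamma=2\sqrt\xi$ to the two digraphs at $U_i$. For the first digraph we prescribe outdegree $\lfloor p|U_i|\rfloor$ on $U_i^+$ and the same indegree on $U_i^-$. For the second we prescribe whatever keeps the sum of the two outdegrees, and the sum of the two indegrees, unchanged at each vertex. Condition~\ref{bal3} holds because $|U_i^+|=|U_i^-|$. Let $A_i$ be the first of the two resulting digraphs. It is typical by~\ref{U1} and~\ref{U2}.
\end{proof}

\subsection{Correcting the degree}

In this subsection we find a sparse $F$-good graph whose removal makes the degree of the host graph divisible by $\Delta_F$. For plans which consist mostly of $2$-cycles there is an explicit construction.

\begin{lemma}\label{lem:cubic}
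If $n$ is even and $F$ is a plan on $n$ vertices with $|F^\circ|\le n/10$, then there is a cubic $F$-good graph.
\end{lemma}

\begin{proof}
Let $m:=|F^\circ|$, which is even. We build the graph together with six seatings, indexed by $[3]\times\{1,-1\}$. Start with vertex-disjoint copies $B_1,B_2,B_3$ of $F^\circ$, and direct their cycles. Give the seating $(j,x)$ the edges $M(B_j,\sigma)$, where $\sigma$ is constant with value $x$. Over each edge $uv$ of $B_j$ this leaves exactly one half unused, namely the one which joins $(u,1)$ to $(v,1)$ and $(u,-1)$ to $(v,-1)$. Colour the edges of $B_j$ properly, using as colours three of the four seatings $(j',x)$ with $j'\ne j$. Give the unused half of each edge to the seating which is its colour.

Now every vertex of $B_j$ is fully covered by four seatings and missed by the other two. Which two they are depends only on the colour absent at that vertex. Since $m$ is even, each of the three colours is absent at an even number of vertices. So we can divide $V(B_j)$ into pairs $\{u,v\}$ such that $u$ and $v$ are missed by the same two seatings.

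For each such pair take a $K_4$ on four new vertices. Split the six seatings into three groups of two, one group being the seatings which miss $u$ and $v$. Assign the three perfect matchings of $K_4$ to these groups. In the matching assigned to the group which misses $u$ and $v$, replace one edge $wz$ by the two edges $uw$ and $vz$. Then give the two halves of every edge to the two seatings in its group.

We have used $3m+6m$ vertices. The number of remaining vertices is even and at least $n/10$. Take three edge-disjoint perfect matchings on them, and distribute their halves among three groups of two seatings in the same way. The resulting graph $P$ is cubic, the six seatings decompose $\wh P$, and each projects to one copy of $F^\circ$ together with $2$-cycles.
\end{proof}

We pass from this special case to all plans by absorption. As is usual for absorbers in decomposition problems (see e.g.~\cite{BKLO}), we use digraphs which can be decomposed both with and without the part to be absorbed.

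\begin{lemma}\label{lem:residue}
Let $1/n\ll\xi\ll\beta$. Let $F$ be a plan on $n$ vertices, and let $G$ be an $r$-regular graph on $V$ with $r\ge(1-\xi)n$. Then $G$ has a $w$-regular $F$-good spanning subgraph with $0\le w\le\beta n$ and $w\equiv r\pmod{\Delta_F}$.
\end{lemma}

\begin{proof}
Choose constants with $\xi\ll\eps\ll1/h\ll p\ll\beta,1$. We first note the following.
\begin{enumerate}[label=($*$)]
\item If $F'$ is a plan on $n$ vertices with $|(F')^\circ|\le n/10$, then $G$ has a regular $F'$-good spanning subgraph $P$ whose degree is at most $9$ and congruent to $r$ modulo $4$.
\end{enumerate}
Indeed, if $n$ is even then we take between zero and three copies of the cubic graph from Lemma~\ref{lem:cubic}. If $n$ is odd then $r$ is even, and we take zero copies or one copy of an $F'$-frame, which is $2$-regular. By Lemma~\ref{lem:pack}, the copies can be placed edge-disjointly in $G$.

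By ($*$), we may assume that $m:=|F^\circ|>n/10$.

\medskip\noindent\emph{Step 1: Splitting the plan.}
Direct the cycles of $F$. We choose two arc-disjoint pieces $Q_1,Q_2$ in $F^\circ$, and let $R$ consist of the remaining arcs of $F$.

If some cycle has at least $m-n/100$ vertices, let $Q_1$ and $Q_2$ be two paths whose union is this cycle and whose lengths differ by at most one. Otherwise, we divide the cycles of $F^\circ$ into two pieces $Q_1,Q_2$ with at least $n/100$ vertices each. To do so, let $Q_1$ be the longest cycle if this has at least $n/100$ vertices. If it does not, add cycles to $Q_1$ until it first has at least $n/100$ vertices.

In both cases $n/100\le|Q_i|\le0.99n$, and at most $n/100$ vertices lie in cycles of $R$ of length at least three. Moreover, each $Q_i$ is a piece of some $F$-core. This is clear in case~\ref{C1}. If $F$ has exactly one $2$-cycle, we choose the triangle in~\ref{C2} or the two paths in~\ref{C3} within the interior of $Q_{3-i}$.

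Let $Q_i'$ be the following digraph on $V(Q_i)$. If $Q_i$ is a path from $a$ to $b$, then $Q_i'$ contains a path of length two from $a$ to $b$. All other vertices are covered by disjoint directed $2$-cycles and at most one directed triangle. Thus $Q_i'$ is $1$-regular at the site of $Q_i$. Hence
\[
F':=R\cup Q_1'\cup Q_2'
\]
is a plan with directed cycles, and $|(F')^\circ|\le n/100+10\le n/10$.

Take $P$ as in ($*$), and decompose $\wh P$ into at most $18$ $F'$-seatings. Write each of them as $M(\psi(F'),\sigma)$, where $\psi\colon V(F')\to V$ is a bijection. For $i\in[2]$, the map $\psi$ carries the site of $Q_i$ to a site in $V$. Altogether we obtain a list of at most $36$ sites. Each site $U$ in the list comes with a piece $Q_U:=Q_i$, a function $\sigma_U:=\sigma$, and a digraph $Q'_U:=\psi(Q_i')$ which is $1$-regular at $U$ and uses only edges of $P$.

\medskip\noindent\emph{Step 2: Adding frames.}
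Apply Corollary~\ref{cor:regular} to $G-P$. For each site $U$ we obtain a digraph $A_U$ which is $(\eps,h,p)$-typical and $r_U$-regular at $U$, where $r_U\le pn$. By Corollary~\ref{cor:KS}, it decomposes into copies $Q_U^1,\dots,Q_U^{r_U}$ of $Q_U$ at $U$.

Use Lemma~\ref{lem:compl} to choose a completion for each of these copies in turn. Each completion is to avoid the non-edges of $G$, the graph $P$, all the $A_U$ and all earlier completions. This is possible because the graph to be avoided has maximum degree at most $\xi n+9+6\cdot36pn\le n/10^4$. Every $Q_U^j$ forms an $F$-frame with its completion. Let $W$ be the union of $P$ and all these frames. Then $W$ is $w$-regular, where $w\le9+4\cdot36pn\le\beta n$ and $w\equiv r\pmod{\Delta_F}$.

\medskip\noindent\emph{Step 3: Exchanging pieces.}
By Lemma~\ref{lem:compl}\ref{compl:sign}, we can decompose $\wh W$ into the $F'$-seatings of $\wh P$ and a collection of $F$-seatings, in such a way that the matchings $M(Q_U^j,\sigma_U)$ are contained in distinct $F$-seatings.

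For each site $U$, the digraph $A_U\cup Q_U'$ is $(r_U+1)$-regular and $(2\eps,h,p)$-typical at $U$. By Corollary~\ref{cor:KS}, it decomposes into copies $\tilde Q_U^0,\dots,\tilde Q_U^{r_U}$ of $Q_U$ at $U$. For every $U$, replace
\[
M(Q_U',\sigma_U)\text{ by }M(\tilde Q_U^0,\sigma_U),\qquad\text{and}\qquad M(Q_U^j,\sigma_U)\text{ by }M(\tilde Q_U^j,\sigma_U)\text{ for }j\in[r_U].
\]
For a given $U$, all these matchings cover the same vertices of $\wh W$. The old ones partition $M(A_U\cup Q_U',\sigma_U)$, and so do the new ones. Hence we still have a decomposition of $\wh W$ into seatings.

In the projection of an $F$-seating we have at most replaced one copy of a piece by another copy at the same site, so it remains an $F$-seating. In the projection of an $F'$-seating we have replaced the images of $Q_1'$ and $Q_2'$ by copies of $Q_1$ and $Q_2$ at the corresponding sites, so it has become an $F$-seating. Thus $W$ is $F$-good.
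\end{proof}

\subsection{Decompositions into frames}

\begin{lemma}\label{lem:dec}
Let $1/n\ll\xi\ll\alpha$, and let $F$ be a plan on $n$ vertices. Let $G$ be a regular graph on $V$ of degree $r_G\ge(1-\xi)n$. Let $\cH$ be a collection of $\xi$-separable regular $n$-vertex graphs of degree at most four. Suppose that their degrees sum to $r_G-q\Delta_F$ for some integer $q\ge\alpha n$. Then $G$ decomposes into copies of the members of $\cH$ and $q$ $F$-frames.
\end{lemma}

\begin{proof}
Let $k:=\binom{19}2$, and choose constants with
\[
\xi\ll\gamma\ll\eps\ll1/h\ll p\ll\alpha,1/k.
\]

Fix an $F$-core $C$. It has a piece $Q$ with $n/5\le|Q|\le n/2$. To see this, note that $C\sm S$ consists of cycles and at most two paths. If one of its components has more than $\lceil n/5\rceil$ vertices, take an induced path on $\lceil n/5\rceil$ vertices. Otherwise its cycles cover at least $n/2$ vertices, and we collect cycles until we first have at least $n/5$ vertices.

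Partition $V$ into sets $V_1,\dots,V_{20}$ whose sizes differ by at most one. For all $2\le j<j'\le20$, choose a site for $Q$ whose interior contains $V_1\cup V_j\cup V_{j'}$. Call these sites $U_1,\dots,U_k$. All their interiors contain $V_1$, and any two vertices lie together in one of the interiors. Put $r:=\lfloor p|Q|\rfloor$. For each slot $s$, let $f_s(v):=r$ if $v\in U_s$ and $f_s(v):=0$ otherwise, and let $f(v):=\sum_sf_s(v)$.

\medskip\noindent\emph{Step 1: The absorbing graph.}
Let $D_1,\dots,D_k$ be the $p$-random system in $G$, and let $Z$ be its underlying graph. Every edge $e$ of $G$ lies in $Z$ with some probability $p_e\ge p$. Form $Y\In Z$ by selecting each edge $e$ of $Z$ independently with probability $\gamma/p_e$. Then the edges of $G$ lie in $Y$ independently with probability $\gamma$. By Proposition~\ref{prop:random} and Lemma~\ref{lem:chernoff}, we can fix an outcome in which the system is $(\sqrt\xi,h,p)$-uniform and
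\begin{equation}\label{eq:ZY}
d_Z(v)=f(v)\pm\xi^{1/3}n\quad\text{and}\quad d_Y(v)=\gamma n\pm\xi^{1/3}n\quad\text{for all }v\in V.
\end{equation}

Using Lemma~\ref{lem:compl} repeatedly, choose $r$ completions at each site, all edge-disjoint and contained in $G-Z$. The graph to be avoided always has maximum degree at most $7kpn\le n/10^4$. Let $J$ be the union of these $kr$ completions. A completion together with a copy of $Q$ at its site is $\Delta_F$-regular, so
\begin{equation}\label{eq:J}
d_J(v)=kr\Delta_F-f(v)\quad\text{for all }v\in V.
\end{equation}

\medskip\noindent\emph{Step 2: The approximate decomposition.}
Let $G':=G-J-(Z-Y)$ and $r':=r_G-kr\Delta_F$. By~\eqref{eq:ZY} and~\eqref{eq:J}, all degrees of $G'$ equal $r'+\gamma n\pm2\xi^{1/3}n$, and we have $(1-1/800)n\le r'+\gamma n\le n$.

Note that $q\ge kr$. Add to $\cH$ exactly $q-kr$ copies of a $\xi$-separable $F$-frame, which exists by Lemma~\ref{lem:sep}. The degrees in the enlarged collection sum to $r'$, so it has $r'n/2\le(1-\gamma/2)e(G')$ edges. By Theorem~\ref{thm:CKKO}, there are edge-disjoint copies of its members in $G'$. Let $L$ be the graph of uncovered edges of $G'$. Exactly $r'$ edges were covered at each vertex, so $\Delta(L)\le2\gamma n$. Moreover, by~\eqref{eq:J}, the graph $Z':=(Z-Y)\cup L$ satisfies
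\begin{equation}\label{eq:exact}
d_{Z'}(v)=r_G-r'-d_J(v)=f(v)\quad\text{for all }v\in V.
\end{equation}

\medskip\noindent\emph{Step 3: Absorbing the leftover.}
Delete the edges of $Y$ from the system. Then add each edge of $L$, with either direction, to some $D_i$ such that both its ends are interior to $U_i$. This changes at most $4\gamma n$ pairs at each vertex. The new system has underlying graph $Z'$, is $(\sqrt\gamma,h,p)$-uniform by~\ref{U1}, and satisfies $d_s(v)=f_s(v)\pm\sqrt\gamma n$ for all $s$ and $v$.

We apply Lemma~\ref{lem:balance} with $\sqrt\gamma$ in place of $\gamma$. Its condition~\ref{bal2} is~\eqref{eq:exact}, and~\ref{bal3} holds because $|U_i^+|=|U_i^-|$. We obtain a system $D_1',\dots,D_k'$ with underlying graph $Z'$ in which each $D_i'$ is $r$-regular at $U_i$. By~\ref{U1} and~\ref{U2}, each $D_i'$ is also $(\eps,h,p)$-typical at $U_i$. So Corollary~\ref{cor:KS} decomposes it into $r$ copies of $Q$ at $U_i$. These copies are edge-disjoint from $J$, and we combine them with the $r$ completions at $U_i$. By Lemma~\ref{lem:compl}\ref{compl:frame}, this decomposes $J\cup Z'$ into the remaining $kr$ frames.
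\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose constants with $1/n_0\ll\xi\ll\beta\ll\alpha$, and let $F:=F_1$. By Lemma~\ref{lem:residue}, there is a $w$-regular $F$-good spanning subgraph $W$ of $G$ with $w\le\beta n$ and $w\equiv r\pmod{\Delta_F}$.

Let $\cH$ contain, for each $i\ge2$, exactly $q_i/(2\Delta_{F_i})$ copies of a $\xi$-separable $F_i$-frame from Lemma~\ref{lem:sep}. These numbers are integers since $8\mid q_i$. The degrees in $\cH$ sum to $r-q_1/2$, which is divisible by four. Therefore
\[
(r-w)-(r-q_1/2)=q_1/2-w=q\Delta_F
\]
for some integer $q\ge\alpha n/12$. Apply Lemma~\ref{lem:dec} to $G-W$, with $2\beta$ and $\alpha/12$ in place of $\xi$ and $\alpha$. This decomposes $G-W$ into the members of $\cH$ and $q$ $F$-frames.

By Lemma~\ref{lem:frame}, each $F_i$-frame yields $2\Delta_{F_i}$ $F_i$-seatings. So $\cH$ yields $q_i$ $F_i$-seatings for each $i\ge2$, while $W$ and the $q$ further frames yield $2w+2q\Delta_F=q_1$ $F_1$-seatings. Together these seatings decompose $\wh G$.
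\end{proof}

\section{Concluding remarks}\label{sec:end}

In Ringel's problem for large $n$, the table sizes may be chosen separately for every meal~\cite{KS}. This is false for the honeymoon problem. A seating projects to a union of $2$-cycles if and only if it is invariant under the map which exchanges all pairs of spouses. If all but one of the seatings in a decomposition of $\wh{K_n}$ are invariant, then so is the last. It is therefore impossible to use only tables of size four at all meals but exactly one. So Theorem~\ref{thm:main} needs some condition on the multiplicities, though we do not expect divisibility by eight to be the right one. It would be interesting to determine which lists of plans can be realised.

Our argument also leaves open the variant of Akbari~\cite{Ak1,Ak2}, in which some couples dine alone at each meal. The corresponding frames have isolated vertices, whereas the proof of Lemma~\ref{lem:dec} uses their regularity to obtain~\eqref{eq:exact}. Finally, we do not settle the conjecture of Lepine and \v{S}ajna in the range $20<n<n_0$.

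\end{document}
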